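\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}
\title[Wavelet characterization of growth spaces: an elementary proof]
{An elementary proof of the wavelet characterization of growth spaces of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31B25, 42C40.}
\keywords{Growth spaces of harmonic functions, doubling weights, wavelets, multiresolution approximation}

\begin{abstract}
Eikrem, Malinnikova and Mozolyako showed that a harmonic function in $\R^{n+1}_+$ is majorized by a doubling weight exactly when the partial sums of its wavelet series are. We give a short proof of this theorem and of its little-$o$ version. One implication follows from Taylor's formula in the vertical variable, the other from the gradient estimate for harmonic functions. The proof does not use the Fourier transform or the Poisson kernel, and it requires less smoothness of the wavelets.
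\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth spaces of harmonic functions}
Throughout, $v$ is a continuous non-increasing function on $(0,\infty)$ that equals $1$ on $[1,\infty)$, tends to infinity at the origin, and is doubling:
\begin{equation}\label{eq:double}
v(t)\le Dv(2t),\qquad t>0.
\end{equation}
Let $\cH$ be the set of harmonic functions in $\R^{n+1}_+$ that are bounded on $\{(x,t):t\ge t_0\}$ for every $t_0>0$. The growth space $h_v^\infty$ consists of those $u\in\cH$ for which
\[
\|u\|_{v,\infty}=\sup_{x\in\R^n,\ t>0}\frac{|u(x,t)|}{v(t)}<\infty.
\]
We write $u\in h_v^0$ if, in addition, $\|u(\cdot,t)\|_\infty=o(v(t))$ as $t\to0$.

In the unit disk, spaces of this type go back to A.~L.~Shields and D.~L.~Williams, see \cite{SW}, and they were described in terms of Ces\`aro means by G.~Bennett, D.~A.~Stegenga and R.~M.~Timoney, \cite{BST}. For the half-space, K.~S.~Eikrem, E.~Malinnikova and P.~A.~Mozolyako \cite{EMM} found a description by partial sums of wavelet series, and derived from it the isomorphism $h_v^\infty\sim l^\infty$ and a law of the iterated logarithm. Later, Ces\`aro means in the ball were treated in \cite{EM}, and the law of the iterated logarithm was extended to Lipschitz domains, without wavelets, in \cite{Moz}. This note concerns the wavelet description itself. We know of no earlier proof of it other than the one in \cite{EMM}.

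\subsection{Formulation of the main result}
Fix constants $a>0$ and $B$ such that
\begin{equation}\label{eq:power}
v(st)\le Bs^{-a}v(t),\qquad 0<s\le1,\quad t>0.
\end{equation}
By iterating \eqref{eq:double}, one may always take $a=\log_2D$ and $B=D$.

Let $r\ge1$ be an integer and let $\{V_j\}$ be an $r$-regular multiresolution approximation of $L^2(\R^n)$, \cite[Ch.~2]{Mey}. Thus the closed subspaces $V_j=\{f(2^j\cdot):f\in V_0\}$ increase with $j$, their union is dense, and $V_0$ has an orthonormal basis $\{\phi(\cdot-k)\}_{k\in\Z^n}$ with
\begin{equation}\label{eq:phi}
|\partial^\beta\phi(x)|\le C_m(1+|x|)^{-m},\qquad |\beta|\le r,\quad m\ge1.
\end{equation}
Let $\psi_1,\dots,\psi_q$ be associated wavelets. They obey the same bounds, and their integer translates are an orthonormal basis of $V_1\ominus V_0$. Put $\psi_{p,jk}(x)=2^{nj/2}\psi_p(2^jx-k)$ and $(f,g)=\int f\bar g$. For bounded $f$, for $u\in\cH$ and for $N\ge0$ we set
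\begin{gather*}
s_Nf=\sum_{k\in\Z^n}(f,\phi(\cdot-k))\,\phi(\cdot-k)+\sum_{p=1}^q\sum_{j=0}^N\sum_{k\in\Z^n}(f,\psi_{p,jk})\,\psi_{p,jk},\\
M_N(u)=\sup_{t>0}\|s_N(u(\cdot,t))\|_\infty.
\end{gather*}

\begin{theorem}\label{th:main}
Let $r>a$ and $u\in\cH$. Then $u\in h_v^\infty$ if and only if there is $K$ such that $M_N(u)\le Kv(2^{-N})$ for all $N\ge0$. The least such $K$ is comparable to $\|u\|_{v,\infty}$. Further, $u\in h_v^0$ if and only if $M_N(u)/v(2^{-N})\to0$ as $N\to\infty$.
\end{theorem}

This is Theorem 1 of \cite{EMM} with a weaker assumption on $r$. There one needs $r>m^*+n$ for a certain exponent $m^*$ of the weight, and we check in Section \ref{s:rem} that \eqref{eq:power} holds with $a=m^*$.

\subsection{Method of proof}
The argument in \cite{EMM} groups the wavelets into blocks adapted to $v$. For the direct estimate, the projection kernel is split into pieces of bounded spectrum, and each piece is divided by the Poisson kernel, following an idea of J.~Bourgain. For the converse, the Poisson kernel is approximated to order $r$ by its multiresolution projections. We replace these steps by two inequalities in which no weight appears. If $U(t)$ is the supremum of $|u|$ above height $t$, then
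\begin{align}
M_N(u)&\le C\int_0^1s^{r-1}U(2^{-N-2}s)\,ds,\label{eq:A}\\
U(t)&\le M_N(u)+C_0\frac{2^{-N}}{t}\,U(t/2).\label{eq:B}
\end{align}
The first one gives the direct estimate at once. In the second one the last term can be absorbed, as soon as $2^{-N}$ is a small multiple of $t$.

Both devices are classical in other settings. Integrating along the normal and exchanging normal derivatives for tangential ones is the usual way to show that harmonic functions of polynomial growth have distributional boundary values, see for example \cite{S}. Absorbing a gradient term, after a regularization that makes it finite, is familiar from the work of C.~Fefferman and E.~M.~Stein on maximal functions, \cite{FS}.

Section \ref{s:prelim} recalls Cauchy's estimates and proves two standard properties of the projections. Theorem \ref{th:main} is proved in Section \ref{s:main}. Section \ref{s:rem} contains the comparison of the smoothness assumptions and two further remarks.

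\section{Preliminaries}\label{s:prelim}
The letter $C$ denotes constants that may depend on $n$, $r$, $\phi$, $D$, $a$ and $B$, but on nothing else.

\subsection{Cauchy's estimates}
For $u\in\cH$ the function
\[
U(t)=\sup\{|u(x,\tau)|:x\in\R^n,\ \tau\ge t\},\qquad t>0,
\]
is finite and non-increasing. If a harmonic function is bounded by $M$ in a ball of radius $\rho$, then its derivatives of order $k$ at the center are bounded by $C_{n,k}M\rho^{-k}$, \cite[Ch.~2]{ABR}. Taking $\rho=t/2$, we get for every derivative $\partial^\gamma$ in the variables $(x,\tau)$
\begin{equation}\label{eq:Cauchy}
|\partial^\gamma u(x,\tau)|\le C_{n,|\gamma|}\,t^{-|\gamma|}\,U(t/2),\qquad \tau\ge t>0.
\end{equation}

\subsection{Basic estimates for the projections}
Let
\[
E(x,y)=\sum_{k\in\Z^n}\phi(x-k)\overline{\phi(y-k)},\qquad
T_\delta f(x)=\int_{\R^n}E(x/\delta,y)f(\delta y)\,dy,\quad\delta>0.
\]
From \eqref{eq:phi} and $1+|x-y|\le(1+|x-k|)(1+|y-k|)$ we have
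\begin{equation}\label{eq:E}
|\partial_y^\beta E(x,y)|\le C(1+|x-y|)^{-n-2},\qquad|\beta|\le r.
\end{equation}
On $L^2$, the operator $T_{2^{-j}}$ is the orthogonal projection onto $V_j$, and $s_N$ is the orthogonal projection onto $V_{N+1}$. Hence
\begin{equation}\label{eq:sT}
s_Nf=T_{2^{-N-1}}f.
\end{equation}
This identity extends to bounded $f$: apply it to the restriction of $f$ to a ball, let the radius tend to infinity, and use dominated convergence on both sides.

The following inequalities of Bernstein and Jackson type are well known, cf.\ \cite[Ch.~2]{Mey}. They are all that we need to know about wavelets.

\begin{lemma}\label{l:T}
If $f$ is smooth and all its derivatives are bounded, then for $\delta>0$
\begin{align}
\|T_\delta\partial^\beta f\|_\infty&\le C\delta^{-|\beta|}\|f\|_\infty,\qquad|\beta|\le r,\label{eq:Bern}\\
\|f-T_\delta f\|_\infty&\le C\delta\|\nabla f\|_\infty.\label{eq:Jack}
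\end{align}
\end{lemma}

\begin{proof}
To get \eqref{eq:Bern}, integrate by parts and use \eqref{eq:E}. Next, the function $h(x)=\int E(x,y)\,dy$ is continuous and $\Z^n$-periodic, and by \eqref{eq:E}
\[
|T_\delta f(x)-h(x/\delta)f(x)|\le\|\nabla f\|_\infty\int_{\R^n}|E(x/\delta,y)|\,|\delta y-x|\,dy\le C\delta\|\nabla f\|_\infty.
\]
So \eqref{eq:Jack} follows once we know that $h=1$. Apply the last inequality to a function $f\in C_c^\infty$ that equals $1$ on $Q=[0,1]^n$. By periodicity,
\[
\|h-1\|_{L^2(Q)}=\|h(2^j\cdot)-1\|_{L^2(Q)}\le\|T_{2^{-j}}f-f\|_2+C2^{-j}\|\nabla f\|_\infty,\qquad j\ge0.
\]
The right-hand side tends to zero, because $\bigcup_jV_j$ is dense in $L^2$.
\end{proof}

\section{Partial sums of wavelet series in growth spaces}\label{s:main}

\subsection{Direct estimate}
In view of \eqref{eq:sT}, inequality \eqref{eq:A} is the case $\delta=2^{-N-1}$ of the next statement.

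\begin{proposition}\label{p:direct}
For $u\in\cH$ and $t,\delta>0$,
\[
\|T_\delta(u(\cdot,t))\|_\infty\le C\int_0^1s^{r-1}U(\delta s/2)\,ds.
\]
\end{proposition}

\begin{proof}
Since $u$ is harmonic, $\partial_t^{2r}u=(-\Delta_x)^ru$. Thus Taylor's formula at height $t+\delta$ reads
\[
u(\cdot,t)=\sum_{k=0}^{2r-1}\frac{(-\delta)^k}{k!}\,\partial_t^ku(\cdot,t+\delta)
+\frac1{(2r-1)!}\int_0^\delta s^{2r-1}(-\Delta_x)^ru(\cdot,t+s)\,ds.
\]
We apply $T_\delta$ to both sides. For fixed $t>0$ the integrand is bounded, so $T_\delta$ can be taken under the integral sign. By \eqref{eq:Bern} with $\beta=0$ and by \eqref{eq:Cauchy}, each term of the sum contributes at most $CU(\delta/2)$. The operator $\Delta_x^r$ is a linear combination of the products $\partial_x^\beta\partial_x^\beta$ with $|\beta|=r$. Using \eqref{eq:Bern} for the first factor and \eqref{eq:Cauchy} for the second, we obtain
\[
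\|T_\delta(\Delta_x^ru(\cdot,t+s))\|_\infty\le C\delta^{-r}s^{-r}U(s/2).
\]
Therefore
\[
\|T_\delta(u(\cdot,t))\|_\infty\le CU(\delta/2)+C\delta^{-r}\int_0^\delta s^{r-1}U(s/2)\,ds.
\]
As $U$ is non-increasing, the first term is at most a constant times the second. It remains to replace $s$ by $\delta s$ in the integral.
\end{proof}

\subsection{Converse estimate}
Let $u\in\cH$ and $\tau\ge t>0$. By \eqref{eq:sT}, \eqref{eq:Jack} and \eqref{eq:Cauchy},
\[
\|u(\cdot,\tau)\|_\infty\le M_N(u)+C2^{-N}\|\nabla_xu(\cdot,\tau)\|_\infty\le M_N(u)+C_0\frac{2^{-N}}{t}U(t/2),
\]
where $C_0\ge1$ depends only on $n$ and $\phi$. Taking the supremum over $\tau\ge t$ gives \eqref{eq:B}.

\begin{proposition}\label{p:converse}
Let $u\in\cH$ and $N_0\ge0$. If $M_N(u)\le Kv(2^{-N})$ for all $N\ge N_0$, then
\[
|u(x,t)|\le CK\left(v(t)+v(2^{-N_0})\right),\qquad (x,t)\in\R^{n+1}_+.
\]
\end{proposition}

\begin{proof}
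Put $w(t)=v(t)+v(2^{-N_0})$ and $c=(2DC_0)^{-1}$. Note that $w\ge1$ and that $w$ satisfies \eqref{eq:double} with the same $D$. Given $t>0$, let $N$ be the least integer such that $N\ge N_0$ and $2^{-N}\le ct$. Either $N=N_0$ or $2^{-N}>ct/2$. In both cases $v(2^{-N})\le w(ct/2)\le C_1w(t)$, where $C_1$ depends only on $D$ and $C_0$. Now \eqref{eq:B} yields
\[
\frac{U(t)}{w(t)}\le C_1K+\frac1{2D}\,\frac{U(t/2)}{w(t)}\le C_1K+\frac12\,\frac{U(t/2)}{w(t/2)}.
\]
If $u$ is bounded, then $S=\sup_{t>0}U(t)/w(t)$ is finite and $S\le C_1K+S/2$, so $S\le2C_1K$.

In general, consider $u_\varepsilon(x,t)=u(x,t+\varepsilon)$ with $\varepsilon>0$. This is a bounded harmonic function, and $M_N(u_\varepsilon)\le M_N(u)$. Hence $|u(x,t+\varepsilon)|\le2C_1Kw(t)$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Suppose that $|u(x,t)|\le Kv(t)+L$ in $\R^{n+1}_+$, where $K,L\ge0$. Since $v$ is non-increasing, $U\le Kv+L$. Then \eqref{eq:A} and \eqref{eq:power} give
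\begin{equation}\label{eq:KL}
M_N(u)\le C\int_0^1s^{r-1}\left(KB(4/s)^av(2^{-N})+L\right)ds\le C\left(Kv(2^{-N})+L\right),
\end{equation}
because $r>a$.

If $u\in h_v^\infty$, we take $K=\|u\|_{v,\infty}$ and $L=0$ in \eqref{eq:KL}. Conversely, if $M_N(u)\le Kv(2^{-N})$ for all $N\ge0$, then Proposition \ref{p:converse} with $N_0=0$ gives $\|u\|_{v,\infty}\le CK$, since $v(1)=1\le v(t)$. This proves the assertions about $h_v^\infty$.

If $u\in h_v^0$, then for each $\varepsilon>0$ there is $L$ such that $|u(x,t)|\le\varepsilon v(t)+L$. As $v(2^{-N})\to\infty$, \eqref{eq:KL} shows that $\limsup_NM_N(u)/v(2^{-N})\le C\varepsilon$, so the limit is zero. Conversely, if this limit is zero, then Proposition \ref{p:converse} applies with $K=\varepsilon$ and some $N_0=N_0(\varepsilon)$. Hence $u\in h_v^\infty$ and $\limsup_{t\to0}\|u(\cdot,t)\|_\infty/v(t)\le C\varepsilon$ for every $\varepsilon>0$, that is, $u\in h_v^0$.\qed

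\section{Concluding remarks}\label{s:rem}

\subsection{The smoothness assumption}
In \cite[Section 3.1]{EMM} one fixes $A>1$ and dyadic numbers $1=t_0>t_1>\dots$ with $A^l\le v(t_l)<A^{l+1}$. One then chooses $m^*>0$ so that $t_l^{m^*}v(t_l)$ decreases geometrically, and assumes $r>m^*+n$. We claim that
\[
v(s)\le A^4(t/s)^{m^*}v(t),\qquad0<s\le t.
\]
Since $v=1$ on $[1,\infty)$, we may assume $t\le1$. Let $t_{l+1}<t\le t_l$ and $t_{i+1}<s\le t_i$, so that $i\ge l$. We have $v(t_{l+1})\le A^2v(t)$ and $v(s)\le A^2v(t_i)$. If $i=l$, then $v(s)\le v(t_{l+1})\le A^2v(t)$. If $i>l$, then
\[
v(s)\le A^2v(t_i)\le A^2(t_{l+1}/t_i)^{m^*}v(t_{l+1})\le A^4(t/s)^{m^*}v(t).
\]
Thus \eqref{eq:power} holds with $a=m^*$, and Theorem \ref{th:main} covers every multiresolution approximation allowed in \cite{EMM}.

\subsection{Convolution kernels}
The same proof gives a version of \cite[Theorem 2]{EMM} in which the kernel need not be radial.

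\begin{corollary}
Let $r>a$. Suppose that $\int g=1$, that $|x|g\in L^1(\R^n)$, and that $\partial^\beta g\in L^1(\R^n)$ for $|\beta|\le r$. Put $g_\delta(x)=\delta^{-n}g(x/\delta)$. A function $u\in\cH$ belongs to $h_v^\infty$ if and only if there is $K$ such that $\|u(\cdot,t)*g_\delta\|_\infty\le Kv(\delta)$ for all $t,\delta>0$.
\end{corollary}

\begin{proof}
The integral operators $T_\delta f=f*g_\delta$ satisfy \eqref{eq:Bern} and \eqref{eq:Jack}, with constants depending on $g$. Hence Propositions \ref{p:direct} and \ref{p:converse} hold for them, with $s_N$ defined by \eqref{eq:sT}. The first of these, together with \eqref{eq:power}, gives necessity. The second, together with \eqref{eq:double}, gives sufficiency.
\end{proof}

\subsection{Haar wavelets}
Proposition \ref{p:converse} relies on \eqref{eq:Jack} but not on \eqref{eq:Bern}. So the converse implications in Theorem \ref{th:main} need no relation between $r$ and $v$. They hold even for the Haar system, where $s_N$ is averaging over dyadic cubes and \eqref{eq:Jack} is obvious. The direct implication does require some smoothness.

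\begin{example}
Let $n=1$, $v(t)=\max(1,1/t)$ and $u(x,t)=x/(x^2+t^2)$. Then $|u(x,t)|\le1/(2t)$, so $u\in h_v^\infty$. The average of $u(\cdot,t)$ over $[0,\delta]$ equals $(2\delta)^{-1}\log(1+\delta^2/t^2)$, which is unbounded as $t\to0$. For the Haar system we therefore have $M_N(u)=\infty$ for every $N$.
\end{example}

\end{document}
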